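\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\begin{center}
{\large\bf Stable coherent energy cascades with three structured couplings\\ per resonant level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
Biasi, Cownden, Evnin and Iturbe Jabaloyes recently constructed coherent energy cascades in resonant Hamiltonian systems whose couplings are mostly random. They prescribe of order $M^2$ couplings up to resonant level $M$, tune as many again to the disorder, and obtain cascades on a finite-dimensional invariant manifold where the disorder cancels.

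We prove that $3M$ prescribed couplings suffice, that no tuning is needed, and that the cascade occurs for an open set of initial data. The high modes lock their phases in finite time and form an energy spectrum $n^{-\nu}$, where $\nu>2$ can be chosen freely, and we determine the blow-up rates of the Sobolev norms. Random-phase data on finitely many modes undergo this cascade with probability tending to one as the prescribed couplings become strong, for both static and Ornstein--Uhlenbeck disorder. Each high mode takes part in four prescribed couplings. Conversely, a finite-time cascade of this kind requires all but finitely many modes to take part in at least one.
\end{quote}

\section{Introduction}

Nonlinear waves can send energy to arbitrarily high modes in two different ways. In the kinetic regime the phases of the modes are uncorrelated, and the transfer is described by averages \cite{Nazarenko}. In the coherent regime the phases remain correlated, and individual trajectories have to be followed. The second regime underlies the growth of Sobolev norms in Hamiltonian equations \cite{CKSTT,GG} and the conjectured instability of anti-de Sitter space \cite{BR,BMR}. A basic question is how much order it requires, both in the equation and in the initial state.

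For fully resonant systems, most rigorous examples come from exactly solvable structures. The cubic Szeg\H{o} equation \cite{GG} has unbounded Sobolev orbits for a dense $G_\delta$ set of data with empty interior \cite{GGAst,GG2}. Its Hamiltonian deformations have explicit cascades on invariant manifolds \cite{Xu,BE}, and damping produces growth in infinite time for an open set of data \cite{GG2}. Finite-time cascades were found by Biasi \cite{Biasi} and by Biasi and G\'erard \cite{BG}, again on invariant manifolds. Random couplings were studied perturbatively in \cite{Melonic}. Outside this class of systems, recent preprints obtain stable blow-up for deterministic shell models \cite{Kim} and for a supercritical Schr\"odinger equation \cite{NLS}.

Our starting point is the work of Biasi, Cownden, Evnin and Iturbe Jabaloyes \cite{BCEI}. They prove that a vanishing fraction of structured couplings can support a coherent cascade when the other couplings are random. Their solutions lie on an invariant manifold of complex dimension three. The diagonal couplings are computed from the random ones so that the disorder drops out on that manifold. Away from it, they observe phase locking from random data numerically. They ask whether the structured fraction can be reduced, whether its algebraic form can be relaxed, and whether Sobolev norms grow for broad classes of data. {\em We construct a new family of systems that answers these three questions affirmatively, and we prove that phase locking emerges in it from random initial data.}

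We work in the setting of \cite{BCEI}:
\begin{equation}\label{eq:res}
i\dot\alpha_n=\sum_{\substack{m,k,j\ge0\\ n+m=k+j}}C_{nmkj}\,\bar\alpha_m\alpha_k\alpha_j,
\qquad C_{nmkj}=C_{mnkj}=C_{nmjk}=C_{kjnm}\in\mathbb R .
\end{equation}
The Hamiltonian is $\frac12\sum C_{nmkj}\bar\alpha_n\bar\alpha_m\alpha_k\alpha_j$. The conserved quantities are $N=\sum|\alpha_n|^2$ and $E=\sum E_n$, where $E_n=n|\alpha_n|^2$. The {\em level} of a coupling is $n+m$, and couplings are counted up to the symmetries in (\ref{eq:res}). We write $\br n=n+1$ and $\|\alpha\|_{H^s}^2=\sum\br n^{2s}|\alpha_n|^2$.

We say that a solution has a {\em coherent cascade with exponent $\nu$} at a finite time $T$ if
\begin{equation}\label{eq:cascade}
\alpha_n(t)=n^{-\beta}\big(A\,p(t)^n+o(1)\big)\quad\text{as }(n,t)\to(\infty,T),\qquad \beta:=\frac{\nu+1}{2},
\end{equation}
where $A\neq0$, $|p(t)|<1$ for $t<T$, and $|p(t)|\to1$. Thus an exponential cutoff recedes to infinity, leaving behind a spectrum $E_n\sim|A|^2n^{-\nu}$ with phases linear in $n$.

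\subsection{Strategy}

The states used in \cite{Biasi,BG,BCEI} are weighted geometric sequences. We do not ask that such states form an invariant manifold. We take the structured part of the Hamiltonian to be a sum of squares $\sum|d_n|^2$, where $d_n$ measures how far two consecutive weighted modes are from having a ratio $p$ set by two low modes. This is in the spirit of realizing a constraint by a stiff potential \cite{RU}. A bound on the velocity $\sum|\dot\alpha_n|^2$ makes $d_n$ summable, which forces (\ref{eq:cascade}) when $|p|$ reaches one. Estimating a time derivative in place of high spatial derivatives is a classical device \cite{Kato}.

The difficulty is to bound the velocity up to that moment, because its direct estimate contains the nonintegrable factor $(1-|p|)^{-1}$. We split the singular term in two. The part due to the growth of $|p|$ has a favorable sign. The part due to the rotation of $p$ is a total derivative up to integrable errors. The disorder enters only through its size.

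\subsection{Results}\label{sec:results}

Fix $\nu>2$, an integer $\ell\ge1$ and a strength $\lambda\ge1$. In Section~\ref{sec:construction} we define explicit couplings $C^{\rm str}$, with three nonzero entries at each level $M\ge2\ell+2$ and none below. We study
\begin{equation}\label{eq:C}
C_{nmkj}=C^{\rm str}_{nmkj}+\xi_{nmkj},\qquad |\xi_{nmkj}|\le K(1+n+m)^\theta,\qquad 0\le\theta<\beta-1,
\end{equation}
where $\xi$ is any real array with the symmetries in (\ref{eq:res}). Independent identically distributed entries with a finite sixth moment satisfy this bound almost surely, with $\theta=1/2$ and some $K$.

\medskip
\noindent{\bf Part 1: Cascades for open sets of data.} {\em For every $\lambda\ge1$ and every time-independent $\xi$ satisfying (\ref{eq:C}), however large $K$ is, there is a nonempty open subset of $H^{\nu+1}$ all of whose points generate a coherent cascade with exponent $\nu$} (Proposition~\ref{prop:open}). These solutions are unique, conserve $N$ and $E$, and have the following properties.
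\begin{itemize}
\item {\bf Power law and phase locking:} for some real $\phi_1$,
\begin{equation}\label{eq:final}
\alpha_n(T)=n^{-\beta}\big(Ae^{in\phi_1}+O(n^{1-\nu/2})\big).
\end{equation}
\item {\bf Blow-up rates:} the norms with $s<\nu/2$ stay bounded, while as $t\to T$
\begin{equation}\label{eq:rates}
\|\alpha(t)\|^2_{H^{\nu/2}}\asymp\log\frac1{T-t},\qquad
\|\alpha(t)\|_{H^s}\asymp(T-t)^{\nu/2-s}\quad\text{for }\frac\nu2<s\le\nu+1 .
\end{equation}
\end{itemize}
There are about $M^3/24$ couplings up to level $M$. The structured fraction is therefore about $72/M^2$, compared with $6/M$ in \cite{BCEI}, and no coupling depends on the values of the others. Since $\xi$ may also be nonzero at the structured positions, no coupling needs an exact value.

\medskip
\noindent{\bf Part 2: Cascades from random initial data.} {\em Let $\alpha_0(0),\dots,\alpha_\ell(0)$ have any joint density, and let the higher modes be initially empty or sufficiently small. For independent Gaussian couplings $\xi$, either static or evolving as Ornstein--Uhlenbeck processes, the probability of a cascade with properties (\ref{eq:final})--(\ref{eq:rates}) tends to one as $\lambda\to\infty$} (Proposition~\ref{prop:random}, which allows more general laws). In this regime it is the disorder that starts the cascade. For static disorder and any fixed $\lambda$, the Gaussian initial data used in the simulations of \cite{BCEI} cascade with positive probability (Corollary~\ref{cor:positive}).

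\medskip
\noindent{\bf Part 3: Necessary amount of structure.} {\em If infinitely many modes take part in no structured coupling, and the other couplings have uniformly bounded first moments, then almost surely no solution has a cascade (\ref{eq:cascade}) with a given exponent $\nu>1$} (Proposition~\ref{prop:lower}). In our systems each high mode takes part in four structured couplings, so this number is optimal up to a factor of four. In \cite{BCEI} each mode takes part in infinitely many.

\medskip
Our structured couplings differ from those of \cite{BCEI} and grow faster with the level. Our range $\nu>2$ does not include the three spectra $n$, $n^{-1/2}$ and $n^{-3/2}$ found there, and we do not settle the stability of those particular cascades.

\subsection{Structure of the paper}

Section~\ref{sec:construction} defines the systems. Section~\ref{sec:d} derives the consequences of a velocity bound, and Section~\ref{sec:dynamics} proves the estimate that propagates this bound. Sections~\ref{sec:open}, \ref{sec:random} and \ref{sec:lower} establish the three parts above. Section~\ref{sec:discussion} discusses what remains open, and the appendix proves uniqueness.

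\section{Construction of sparsely structured Hamiltonian systems}\label{sec:construction}

Except in Section~\ref{sec:lower}, we have $\beta=(\nu+1)/2>3/2$. We introduce the increasing weights
\[
h_{\ell+1}=\lambda,\qquad h_n=\lambda^2n^\beta\quad(n\ge\ell+2),
\]
and the variables
\begin{equation}\label{eq:vars}
b=\alpha_\ell,\qquad a_n=h_n\alpha_n,\qquad c=a_{\ell+1},\qquad d_n=b\,a_{n+1}-c\,a_n\qquad(n\ge\ell+1).
\end{equation}
We also set $p=c/b=re^{i\phi}$ and $\rho=1-r$. The structured Hamiltonian is
\begin{equation}\label{eq:H}
\mathcal H^{\rm str}=\sum_{n\ge\ell+1}|d_n|^2 .
\end{equation}
The term $|d_n|^2$ is resonant and has level $\ell+n+1$. With $\epsilon_n=1+\delta_{n,\ell+1}$, it contributes the three couplings
\[
C^{\rm str}_{\ell,n+1,\ell,n+1}=\tfrac12h_{n+1}^2,\qquad
C^{\rm str}_{\ell+1,n,\ell+1,n}=\tfrac12\epsilon_n^2\lambda^2h_n^2,\qquad
C^{\rm str}_{\ell,n+1,\ell+1,n}=-\tfrac12\epsilon_n\lambda h_nh_{n+1}.
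\]
Writing $v=\dot\alpha$, equation (\ref{eq:res}) becomes
\begin{equation}\label{eq:motion}
iv=z+g,\qquad g_n=\sum_{n+m=k+j}\xi_{nmkj}\bar\alpha_m\alpha_k\alpha_j,
\end{equation}
where $z_n=\partial\mathcal H^{\rm str}/\partial\bar\alpha_n$ vanishes for $n<\ell$, and
\begin{equation}\label{eq:z}
\begin{gathered}
z_\ell=\sum_{n\ge\ell+1}\bar a_{n+1}d_n,\qquad
z_{\ell+1}=-\lambda\Big(\bar c\,d_{\ell+1}+\sum_{n\ge\ell+1}\bar a_nd_n\Big),\\
z_n=h_n(\bar b\,d_{n-1}-\bar c\,d_n)\qquad(n\ge\ell+2).
\end{gathered}
\end{equation}

To include stochastic couplings later, we allow $\xi$ to depend on $t\in[0,1]$, subject to
\begin{equation}\label{eq:xi}
|\xi_{nmkj}(t)|+\frac{|\xi_{nmkj}(t)-\xi_{nmkj}(t')|}{|t-t'|^{1/4}}\le K(1+n+m)^\theta .
\end{equation}
We take $K\ge2$. We use the norms $\|\cdot\|=\|\cdot\|_{H^0}$, $\|\alpha\|_{1,\theta}=\sum\br n^\theta|\alpha_n|$, $\|\cdot\|_1=\|\cdot\|_{1,0}$, and the supremum norm $\|\cdot\|_\infty$. Constants $C$ depend only on $\nu,\ell,\theta,K$.

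\begin{proposition}\label{prop:g}
{\bf (Size of the disorder):} If $\|\alpha\|_{1,\theta},\|\alpha'\|_{1,\theta}\le\mu$, then
\begin{align}
\|g(t,\alpha)-g(t',\alpha')\|_1&\le3K\mu^2\|\alpha-\alpha'\|_{1,\theta}+K\mu^3|t-t'|^{1/4},\label{eq:g1}\\
|g_n(t,\alpha)-g_n(t',\alpha')|&\le3K\mu^2\br n^\theta\|\alpha-\alpha'\|+K\mu^3|t-t'|^{1/4},\label{eq:g2}\\
\|g(t,\alpha)\|_{H^1}&\le C\mu^2\|\alpha\|_{H^{1+\theta}},\label{eq:g3}\\
\Big|\sum\xi_{nmkj}\bar w_n\bar w_m\alpha_k\alpha_j\Big|&\le K\mu^2\|w\|^2 .\label{eq:g4}
\end{align}
\end{proposition}

\begin{proof}
On resonant quadruples, $1+n+m$ is at most $\br k\br j$ and at most $\br n\br m$. The first bound gives (\ref{eq:g1}) by summing over $m,k,j$. It also gives (\ref{eq:g4}), since $\sum_{n+m=M}|w_nw_m|\le\|w\|^2$.

For (\ref{eq:g2}), change one factor at a time, bound the changed factor by $\|\alpha-\alpha'\|$, and sum over the other two indices. Use $\br k\br j$ when the changed index is $m$, and $\br n\br m$ otherwise. Finally, (\ref{eq:g3}) follows from $\br n(1+n+m)^\theta\le C(\br k^{1+\theta}+\br j^{1+\theta})$ and Young's inequality.
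\end{proof}

In particular, $X=z+g$ is a continuous cubic polynomial from $H^{2\beta}=H^{\nu+1}$ to $H^0$. A {\em solution} on $[0,T)$ means a sequence of $C^1$ functions that satisfies (\ref{eq:res}) and whose $H^{2\beta}$ norm is locally bounded. The sums in (\ref{eq:res}) then converge absolutely. Solutions are unique by Lemma~\ref{lem:unique}.

Let $X'(\alpha)$ be the real derivative of $X$, and regard $d_n$ as a quadratic form in $\alpha$. Then
\begin{equation}\label{eq:I}
2\Im\sum_n\bar w_n\,(X'(\alpha)w)_n=I(\alpha,w):=4\Im\sum_nd_n(\alpha)\overline{d_n(w)}+2\Im\sum\xi_{nmkj}\bar w_n\bar w_m\alpha_k\alpha_j .
\end{equation}
Indeed, the complex-linear part of $X'$ contributes $\sum|d_n'(\alpha)w|^2+2\sum\xi_{nmkj}\bar w_n\bar\alpha_mw_k\alpha_j$ to the sum on the left. This is real by the symmetries of $\xi$.

As in the existence theory of \cite{BG}, we work with finite truncations. For $L\ge\ell+2$, the {\em truncated system} keeps the modes $n\le L$, their initial values, and the terms $n\le L-1$ of (\ref{eq:H}). Formulas (\ref{eq:motion}), (\ref{eq:z}) and (\ref{eq:I}) remain valid for these modes with the convention
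\[
d_n=0\quad(n\ge L),\qquad \alpha_n=0\quad(n>L).
\]
This system conserves $N$ and $E$, so its solutions do not blow up. We put
\begin{equation}\label{eq:W}
\mathcal W_L(t)=\|v(t)\|^2-\|v(0)\|^2-\int_0^tI(\alpha,v)\,dt' .
\end{equation}
For time-independent $\xi$ we have $i\dot v=X'(\alpha)v$, and therefore $\mathcal W_L=0$.

\section{The sequence $d_n$}\label{sec:d}

In this section and in Proposition~\ref{prop:velocity}, we consider a truncated solution that satisfies
\begin{equation}\label{eq:standing}
\|\alpha\|\le K,\qquad |b|\ge\frac1{2K},\qquad r\le1,\qquad \|z\|\le B
\end{equation}
on an interval $[0,\tau]\subset[0,1]$. Constants $C_B$, and those implicit in $O_B$, depend only on $\nu,\ell,\theta,K$ and $B$. In particular, they are independent of $L$ and $\lambda$. We fix
\[
0<\delta<\min(1/2,\ \beta-3/2),\qquad\gamma=\frac{\delta}{2\beta}<\frac14,
\]
and write $u_n=h_n\bar b\,d_n$ for $n\ge\ell+2$.

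\begin{proposition}\label{prop:d}
{\bf (Coherence from a bound on $z$):} Under (\ref{eq:standing}), the following estimates hold.

\noindent{\bf (i)} The defects $d_n$ are small:
\begin{equation}\label{eq:d}
\|u\|\le\frac{\|z\|}{\rho},\qquad\|u\|_\infty\le\frac{\|z\|}{\rho^{1/2}},\qquad
|d_n|\le C_B\lambda^{-2}n^{-\beta}\min(n,1/\rho)^{1/2}.
\end{equation}

\noindent{\bf (ii)} The sequence $a_n$ is nearly geometric: for a constant $C_B'$ of the same kind,
\begin{equation}\label{eq:geom}
|a_n-a_mp^{n-m}|\le C'_B\lambda^{-2}m^{3/2-\beta}\qquad(\ell<m\le n\le L).
\end{equation}

\noindent{\bf (iii)} We have
\begin{gather}
\|a\|_\infty+\|\alpha\|_{1,\theta}+\|g\|_1+\|v\|\le C_B,\qquad
|z_\ell|+|z_{\ell+1}|\le C_B/\lambda,\qquad|\dot p|\le C_B\lambda,\label{eq:bounded}\\
\|a\|\le C_B\rho^{-1/2},\qquad\|(nd_n)\|\le C_B\lambda^{-2}\rho^{\delta-1/2},\qquad
\|\alpha\|_{H^{2\beta}}\le C_B\rho^{-\beta-1/2}.\label{eq:weighted}
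\end{gather}

\noindent{\bf (iv)} The velocity of $p$ is H\"older continuous:
\begin{equation}\label{eq:holder}
|\dot p(t)-\dot p(t')|\le C_B\lambda^3|t-t'|^\gamma .
\end{equation}
The same bound holds for $\dot r$ and $\dot\phi$ on intervals where $r\ge1/2$.
\end{proposition}

\begin{proof}
\underline{\em Solving for $d_n$:} The last equation of (\ref{eq:z}), together with $d_L=0$, gives
\[
\bar b\,d_n=\sum_{k=n+1}^L\bar p^{\,k-n-1}\frac{z_k}{h_k}\qquad(n\ge\ell+1).
\]
Since $h_n\le h_k$, Young's inequality gives the first bound in (\ref{eq:d}). The other two follow from Cauchy--Schwarz and
\[
\sum_{k>n}r^{2(k-n-1)}k^{-2\beta}\le n^{-2\beta}\min(n,1/\rho).
\]
As $\beta>3/2$, we obtain $\sum_{n\ge m}|d_n|\le C_B\lambda^{-2}m^{3/2-\beta}$.

\noindent\underline{\em Solving for $a_n$:} The definition of $d_n$ gives
\begin{equation}\label{eq:solvea}
a_n=a_mp^{n-m}+\frac1b\sum_{k=m}^{n-1}p^{n-1-k}d_k ,
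\end{equation}
which proves (\ref{eq:geom}). From now on take $m=\ell+1$, so that $|a_m|=|c|\le K$. This bounds $\|a\|_\infty$, and hence $\|\alpha\|_{1,\theta}$ because $\theta<\beta-1$. The rest of (\ref{eq:bounded}) follows from (\ref{eq:g1}), (\ref{eq:motion}), (\ref{eq:z}) and
\begin{equation}\label{eq:pdot}
\dot p=\frac{\lambda v_{\ell+1}-p\,v_\ell}{b}.
\end{equation}

Young's inequality in (\ref{eq:solvea}) gives $\|a\|\le C_B(1-r^2)^{-1/2}$. The second bound in (\ref{eq:weighted}) follows from $\min(n,1/\rho)^{1/2}\le n^\delta\rho^{\delta-1/2}$. For the third, insert $n^\beta\le2^\beta(k^\beta+(n-k)^\beta)$ in (\ref{eq:solvea}) to get
\[
\|(n^\beta a_n)\|\le C_B\rho^{-\beta-1/2}(1+\|d\|_1)+C_B\rho^{-1}\|(k^\beta d_k)\|\le C_B(\rho^{-\beta-1/2}+\rho^{-2}),
\]
and use $\beta+1/2>2$.

\noindent\underline{\em Time regularity:} We have $|\dot a_n|+|\dot d_n|\le C_B\lambda^2n^\beta$. Over a time $s$, the terms $\bar a_nd_n$ and $\bar a_{n+1}d_n$ therefore change by at most
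\[
C_B\min(n^{1/2-\beta},\lambda^2n^\beta s)\le C_Bn^{1/2-\beta}(\lambda^2n^{2\beta}s)^\gamma .
\]
This is summable in $n$, since $2\beta\gamma=\delta$. Together with (\ref{eq:g2}), it shows that $v_\ell$ and $v_{\ell+1}$ change by at most $C_B\lambda^2s^\gamma$. Now use (\ref{eq:pdot}), $\dot r=\Re(\bar p\dot p)/r$ and $\dot\phi=\Im(\dot p/p)$.
\end{proof}

\section{Dynamics up to the critical radius}\label{sec:dynamics}

We next estimate the growth rate $I=I(\alpha,v)$ of $\|v\|^2$. Part (i) below is the direct estimate. Part (ii) replaces it as $r$ approaches one.

\begin{proposition}\label{prop:velocity}
{\bf (Growth of the velocity):} Assume (\ref{eq:standing}) and $r<1$.

\noindent{\bf (i)} We have $I\le C_B+4|\dot p|\,\|v\|\,\|z\|/\rho$.

\noindent{\bf (ii)} Suppose that $r\ge1/2$ and $\dot r\ge0$ on $[t_0,t_1]$. On this interval,
\begin{equation}\label{eq:radial}
I\le C_B+4\dot r\big(\|z\|^2+2\|g\|_1\|z\|\rho^{-1/2}\big)+4\dot\phi\,J,
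\end{equation}
for a function $J$ that satisfies
\begin{equation}\label{eq:angular}
\Big|\int_{t_0}^{t_1}\dot\phi J\,dt\Big|\le|\dot\phi(t_1)|\Big(|P(t_1)-P(t_0)|+C_B\int_{t_0}^{t_1}\rho^{\delta-1}dt\Big)+C_B\int_{t_0}^{t_1}\frac{|\dot\phi(t)-\dot\phi(t_1)|}{\rho(t)}\,dt .
\end{equation}
Here $P=\sum n|d_n|^2$, and $P\le C_B\lambda^{-4}$.
\end{proposition}

\begin{proof}
Primed sums run over $\ell+2\le n\le L$.

\noindent\underline{\em The singular term:} We have $d_n(v)=\dot b\,\dot a_{n+1}-\dot c\,\dot a_n$ and $\dot c=\dot bp+b\dot p$. Shifting the summation index gives
\[
\sum_nd_n\overline{d_n(v)}=\overline{(\dot b/b)}\psum\bar v_nz_n-\overline{\dot p}\psum\bar v_nu_n-d_{\ell+1}\overline{\dot c}^{\,2}.
\]
The first term is $O_B(1)$. So is the last, because $|d_{\ell+1}|\le C_B\lambda^{-2}$ and $|\dot c|\le C_B\lambda$. The disorder term in (\ref{eq:I}) is $O_B(1)$ by (\ref{eq:g4}). Hence
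\[
I=-4\Im\Big(\overline{\dot p}\psum\bar v_nu_n\Big)+O_B(1),
\]
and (i) follows from (\ref{eq:d}). For (ii), set
\[
Q=\bar p\psum\bar v_nu_n=\psum\bar v_nh_n\bar c\,d_n,\qquad J=\Re Q .
\]
Since $\dot p/p=\dot r/r+i\dot\phi$, we obtain
\begin{equation}\label{eq:split}
I=-4\frac{\dot r}{r}\Im Q+4\dot\phi J+O_B(1),\qquad|J|\le\frac{C_B}{\rho}.
\end{equation}

\noindent\underline{\em The radial part:} By (\ref{eq:motion}), $\bar v_n=i(\bar z_n+\bar g_n)$, so
\[
\Im Q=\Re\psum\bar z_nh_n\bar c\,d_n+\Re\Big(\bar p\psum\bar g_nu_n\Big).
\]
Apply the identity $2\Re\big(\overline{(x-y)}\,y\big)=|x|^2-|y|^2-|x-y|^2$ with $x=h_n\bar b\,d_{n-1}$ and $y=h_n\bar c\,d_n$, for which $x-y=z_n$. Using $d_L=0$, we find
\[
2\Re\psum\bar z_nh_n\bar c\,d_n+\psum|z_n|^2
=|b|^2\Big(h_{\ell+2}^2|d_{\ell+1}|^2+\sum_{n=\ell+2}^{L-1}(h_{n+1}^2-r^2h_n^2)|d_n|^2\Big)\ge0 .
\]
The sign holds because the weights increase and $r\le1$. Thus $\Im Q\ge-\frac12\|z\|^2-\|g\|_1\|u\|_\infty$. With (\ref{eq:d}) and (\ref{eq:split}), this proves (\ref{eq:radial}).

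\noindent\underline{\em The angular part:} The bound on $P$ follows from (\ref{eq:d}). Write
\[
\dot d_n=(b\,\dot a_{n+1}-c\,\dot a_n)+(\dot b\,a_{n+1}-\dot c\,a_n).
\]
Differentiating $P$ and shifting the index in the first bracket gives
\[
\frac12\dot P=\Re\Big[\psum(n-1)\bar v_nz_n-Q-(\ell+1)d_{\ell+1}\overline{c\,\dot c}+\sum_nnd_n\overline{(\dot b\,a_{n+1}-\dot c\,a_n)}\Big].
\]
Since $z_n=iv_n-g_n$, we have $\Re(\bar v_nz_n)=-\Re(\bar v_ng_n)$. By (\ref{eq:g3}), (\ref{eq:weighted}) and $1+\theta<\beta$, the real part of the first sum is bounded in absolute value by
\[
\|v\|\,\|g\|_{H^1}\le C_B(1+\|a\|)\le C_B\rho^{-1/2}.
\]
The third term is $O_B(1)$. The last is at most $C_B\lambda\|(nd_n)\|\,\|a\|\le C_B\rho^{\delta-1}$. Therefore
\[
|J+\tfrac12\dot P|\le C_B\rho^{\delta-1}.
\]
To obtain (\ref{eq:angular}), write $\dot\phi(t)=\dot\phi(t_1)+(\dot\phi(t)-\dot\phi(t_1))$. Use the last estimate for the first summand, and $|J|\le C_B/\rho$ for the second.
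\end{proof}

The next statement converts uniform bounds for the truncations into a cascade of the full system.

\begin{proposition}\label{prop:criterion}
{\bf (Cascade criterion):} Let $\alpha(0)\in H^{2\beta}$ with $r(0)<1$. Suppose that there are $B$, $\kappa>0$ and $m>\ell$ such that, for infinitely many $L$, the truncated solution satisfies (\ref{eq:standing}) on an interval $[0,T_L]\subset[0,1]$, with
\begin{equation}\label{eq:criterion}
r(T_L)=1,\qquad\rho(t)\ge\kappa(T_L-t),\qquad|a_m(T_L)|\ge2C_B'\lambda^{-2}m^{3/2-\beta}.
\end{equation}
Then (\ref{eq:res}) has a solution on $[0,T)$, where $T>0$ is a limit point of $T_L$. It conserves $N$ and $E$, and it satisfies (\ref{eq:cascade}), (\ref{eq:final}) and (\ref{eq:rates}). Moreover,
\begin{equation}\label{eq:A}
\big|\lambda^2|A|-|a_m(T)|\big|\le C_B'\lambda^{-2}m^{3/2-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
\underline{\em Passage to the limit:} Extend each truncated solution to be constant after $T_L$. Its components are uniformly Lipschitz and bounded by $C_B\br n^{-\beta}$. Along a subsequence, $T_L\to T$ and the solutions converge in $\|\cdot\|_{1,\theta}$, uniformly in time. We have $T>0$ because $|\dot p|\le C_B\lambda$.

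The forces $g_n$ converge by (\ref{eq:g1}). The series for $z_\ell$ and $z_{\ell+1}$ have the summable majorant $C_Bn^{1/2-\beta}$, so each $z_n$ converges too. The limit therefore satisfies the integrated form of (\ref{eq:motion}), and conserves $N$ and $E$ by dominated convergence. It inherits (\ref{eq:geom}) on $[0,T]$, as well as
\begin{equation}\label{eq:rho}
\kappa(T-t)\le\rho(t)\le C_B\lambda(T-t).
\end{equation}
By Fatou's lemma it also inherits (\ref{eq:weighted}) for $t<T$, so it is a solution.

\noindent\underline{\em The spectrum:} Since $|p(T)|=1$, estimate (\ref{eq:geom}) shows that $a_n(T)p(T)^{-n}$ is a Cauchy sequence. Call its limit $\lambda^2A$. For all $k>\ell$,
\[
|a_k(T)-\lambda^2Ap(T)^k|\le C_B'\lambda^{-2}k^{3/2-\beta}.
\]
This gives (\ref{eq:final}) and (\ref{eq:A}), and $A\ne0$ by (\ref{eq:criterion}). For $n\ge k$ we also have
\[
|a_n(t)-\lambda^2Ap(t)^n|\le C_B'\lambda^{-2}k^{3/2-\beta}+|a_k(t)-\lambda^2Ap(t)^k| .
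\]
Letting $(n,t)\to(\infty,T)$ and then $k\to\infty$ proves (\ref{eq:cascade}).

\noindent\underline{\em Sobolev norms:} The norms with $s<\beta-1/2=\nu/2$ are bounded because $|\alpha_n|\le C_B\br n^{-\beta}$. If $\rho\le1/2$ and $n\le1/\rho$, then $r^n\ge1/4$. Hence (\ref{eq:cascade}) gives $|\alpha_n(t)|\asymp n^{-\beta}$ for $n_0\le n\le1/\rho$, with $n_0$ fixed and $t$ near $T$. For $s\le2\beta$, the last bound in (\ref{eq:weighted}) gives
\[
\sum_{n>1/\rho}\br n^{2s}|\alpha_n|^2\le C_B\rho^{4\beta-2s}\rho^{-2\beta-1}=C_B\rho^{\nu-2s}.
\]
Adding the two ranges and using (\ref{eq:rho}) proves (\ref{eq:rates}).
\end{proof}

\section{Energy cascades for open sets of initial data}\label{sec:open}

We verify the criterion in two situations. In the first, the structured couplings are fixed, the disorder has any size, and the data start near $r=1$. In the second, $\lambda$ is large and the data start near $r=0$, with generic values of the low modes.

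\begin{proposition}\label{prop:open}
{\bf (Disorder of arbitrary size):} Let $\lambda\ge1$, and let $\xi$ be time-independent and satisfy (\ref{eq:C}). There is a nonempty open subset of $H^{\nu+1}$ such that every solution starting in it satisfies (\ref{eq:cascade}), (\ref{eq:final}) and (\ref{eq:rates}) for some finite $T$.
\end{proposition}

\begin{proof}
\underline{\em States moving outward:} For $c\in[1/2,1]$, $R>0$ and $n_1\ge\ell+2$, define $\alpha^{(c)}$ by $\alpha_n=0$ for $n<\ell$, $b=1$, and
\[
a_n=c^{n-\ell}\quad(\ell<n\le n_1),\qquad a_n=c^{n-\ell}-iR\,c^{n-n_1-1}\quad(n>n_1).
\]
Then $d_{n_1}=-iR$, and all other $d_n$ vanish. Given $R$, choose $n_1$ so that $R\sum_{n>n_1}\br n^\theta n^{-\beta}\le1$. Then $\|\alpha^{(c)}\|_{1,\theta}$ and $\|g\|_1$ are bounded independently of $R$ and $c$.

Both $z$ and $g$ depend continuously on $c\in[1/2,1]$. At $c=1$ we have $z_\ell=R^2-iR$ and $z_{\ell+1}=i\lambda R$, so (\ref{eq:pdot}) gives
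\[
\dot r\ge(\lambda^2+1)R-\lambda\|g\|_1 .
\]
Fix $R$ so that the right side exceeds $3$. Enlarge $K$ and choose $B$ so that $\|\alpha^{(c)}\|<K$ and $\|z\|+2\|g\|<B-1$ for all $c$. Then fix $m>\ell$ with $2C_B'\lambda^{-2}m^{3/2-\beta}\le1/4$.

For $\eta>0$, let $\mathcal V_\eta$ be the set of $\alpha\in H^{2\beta}$ with
\[
\|\alpha\|<K,\quad|b|>\frac1K,\quad1-\eta<r<1,\quad\dot r>2,\quad\|z\|+2\|g\|<B-1,\quad|a_m|>\frac12,
\]
where $\dot r$ is computed from the equations of motion. This set is open, and it contains $\alpha^{(c)}$ for $c<1$ close to $1$. We show that it has the required property when $\eta$ is small.

\noindent\underline{\em Closing the estimates:} Let $\alpha(0)\in\mathcal V_\eta$. As $L\to\infty$, the initial values of $z$ and $g$ in the truncated system converge in $H^0$ to those of the full system. The same inequalities therefore hold for large $L$. Let $\tau$ be the first time at which one of
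\[
t<\eta,\qquad|b|>1/(2K),\qquad r<1,\qquad\|z\|<B
\]
fails. Below, $o(1)$ refers to $\eta\to0$ and is uniform in $L$ and in the data.

For small $\eta$, (\ref{eq:bounded}) and (\ref{eq:holder}) give $|b|>1/(2K)$, $|a_m|\ge1/4$, $r\ge1/2$ and $\dot r\ge1$ on $[0,\tau]$. Thus $\tau<\eta$ and $\rho(t)\ge\tau-t$.

Each $\alpha_n$ and each $d_n$ changes by $o(1)$ on this interval, and the tails are uniformly controlled by (\ref{eq:d}) and (\ref{eq:bounded}). Hence $P(t)-P(0)=o(1)$ and, by (\ref{eq:g1}), $\|g(t)-g(0)\|=o(1)$. For $t<\tau$, the last integral in (\ref{eq:angular}), taken over $[0,t]$, is at most $C_B\lambda^3\int_0^\eta s^{\gamma-1}ds=o(1)$. The integrals of $\rho^{-1/2}$ and $\rho^{\delta-1}$ are also $o(1)$.

Proposition~\ref{prop:velocity} now gives $\|v(t)\|^2\le\|v(0)\|^2+o(1)$. Consequently, on $[0,\tau]$,
\[
\|z(t)\|\le\|z(0)\|+2\|g(0)\|+o(1)<B .
\]
The only remaining possibility is $r(\tau)=1$, and Proposition~\ref{prop:criterion} applies with $T_L=\tau$ and $\kappa=1$.
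\end{proof}

For the second situation, let $\alpha_{>\ell}$ denote the part of $\alpha$ in the modes $n>\ell$. Let
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{\substack{m,k,j\le\ell\\ \ell+1+m=k+j}}\xi_{\ell+1,m,k,j}(0)\,\bar\alpha_m(0)\alpha_k(0)\alpha_j(0)
\end{equation}
be the force that the low modes initially exert on mode $\ell+1$ through the disorder.

\begin{proposition}\label{prop:low}
{\bf (Data concentrated in low modes):} There is $\lambda_0=\lambda_0(\nu,\ell,\theta,K)$ such that the following holds for $\lambda\ge\lambda_0$. Let $\xi$ be time-independent and satisfy (\ref{eq:C}), and suppose that
\begin{equation}\label{eq:U}
\|\alpha(0)\|<K,\qquad|\alpha_\ell(0)|>\frac1K,\qquad|\Gamma|>\frac1K,\qquad\|\alpha_{>\ell}(0)\|_{H^{\nu+1}}<\lambda^{-4}.
\end{equation}
Then the solution satisfies (\ref{eq:cascade}), (\ref{eq:final}) and (\ref{eq:rates}), with
\[
T=\frac{|\alpha_\ell(0)|}{\lambda|\Gamma|}\big(1+O(\lambda^{-1/4})\big),\qquad
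|A|=\frac{|\alpha_\ell(0)|}{\lambda^2}\big(1+O(\lambda^{-1})\big).
\]
\end{proposition}

\begin{proof}
For later use, we assume only (\ref{eq:xi}) and the inequality $\mathcal W_L\le1$ on the interval $[0,\tau]$ defined below. Both hold for time-independent $\xi$. We choose $B$ depending only on $\nu,\ell,\theta,K$, and then take $\lambda$ large in terms of $B$.

\noindent\underline{\em Initial bounds:} At $t=0$ we have $|c|\le\lambda^{-3}$, so $|p|\le K\lambda^{-3}$. The last condition in (\ref{eq:U}) gives $\|a\|\le1$ and $\|(h_{n+1}d_n)\|\le C$. By (\ref{eq:z}) and (\ref{eq:g1}),
\[
\|z(0)\|+\|v(0)\|\le C .
\]
We take $B$ larger than this constant. Put $\omega=-i\Gamma/b(0)$, so that $K^{-2}\le|\omega|\le C$. Let $\tau$ be the first time at which one of
\[
t<\frac2{\lambda|\omega|},\qquad|b|>\frac1{2K},\qquad r<1,\qquad\|z\|<B
\]
fails.

\noindent\underline{\em Motion of $p$:} On $[0,\tau]$ we have $b=b(0)+O_B(\lambda^{-1})$, so the second condition does not fail. By (\ref{eq:g2}) and (\ref{eq:bounded}), $v_{\ell+1}=-i\Gamma+O_B(\lambda^{-1/4})$. Then (\ref{eq:pdot}) gives
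\begin{equation}\label{eq:line}
\dot p=\lambda\omega+O_B(\lambda^{3/4}),\qquad p=\lambda\omega t+O_B(\lambda^{-1/4}).
\end{equation}
Since $r\le1$, the first condition does not fail either. Moreover,
\[
r\dot r+ir^2\dot\phi=\bar p\dot p=\lambda|\omega|r+O_B(\lambda^{3/4}).
\]
Wherever $r\ge1/2$, it follows that
\begin{equation}\label{eq:polar}
\tfrac12\lambda|\omega|\le\dot r\le2\lambda|\omega|,\qquad|\dot\phi|\le C_B\lambda^{3/4}.
\end{equation}
The set where $r\ge1/2$ is therefore empty or an interval $[t_0,\tau]$. Treating this set and its complement separately, we get
\begin{equation}\label{eq:transversal}
\rho(t)\ge\tfrac14\lambda|\omega|(\tau-t)\qquad(0\le t\le\tau).
\end{equation}
In particular, $\int_0^\tau\rho^{-1/2}dt+\int_0^\tau\rho^{\delta-1}dt\le C/\lambda$.

\noindent\underline{\em The angular term:} For $t_0\le t\le t_1<\tau$, take the geometric mean of (\ref{eq:polar}) and (\ref{eq:holder}) with weights $17/18$ and $1/18$:
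\[
|\dot\phi(t)-\dot\phi(t_1)|\le C_B\lambda^{7/8}(t_1-t)^{\gamma/18}.
\]
Together with (\ref{eq:angular}) and (\ref{eq:transversal}), this yields
\[
\Big|\int_{t_0}^{t_1}\dot\phi J\,dt\Big|\le C_B\lambda^{3/4}(\lambda^{-4}+\lambda^{-1})+C_B\lambda^{-1/8}\int_0^1s^{\gamma/18-1}ds\le C_B\lambda^{-1/8}.
\]

\noindent\underline{\em Closing the estimates:} For large $\lambda$, (\ref{eq:geom}) gives $\|a\|_\infty\le K+1$. Thus $\|g\|_1\le C$ and $\|z\|\le\|v\|+C$, while $|\dot p|\le C\lambda$ by (\ref{eq:line}). These constants do not depend on $B$. Apply part (i) of Proposition~\ref{prop:velocity} where $r<1/2$, and part (ii) on $[t_0,\tau)$. By (\ref{eq:W}), the function $y=1+\|v\|^2$ satisfies
\[
y(t)\le y(0)+\mathcal W_L(t)+C_B\lambda^{-1/8}+C\int_0^t\lambda\rho^{-1/2}\,y\,dt'\qquad(t<\tau).
\]
Once $C_B\lambda^{-1/8}\le1$, Gr\"onwall's inequality gives $\|z\|\le C_1$ on $[0,\tau]$, with $C_1$ independent of $B$. Choosing $B>C_1$ forces $r(\tau)=1$.

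Finally, $|a_{\ell+1}(\tau)|=|b(\tau)|\ge1/(2K)$. Proposition~\ref{prop:criterion} applies with $m=\ell+1$ when $\lambda$ is large. The formulas for $T$ and $|A|$ follow from (\ref{eq:line}) and (\ref{eq:A}).
\end{proof}

For example, take $\ell=1$ and data supported on modes $0$ and $1$. Then $\Gamma=\xi_{2011}\bar\alpha_0\alpha_1^2$. If $\xi_{2011}\neq0$, every such datum with $\alpha_0\alpha_1\ne0$ cascades for all sufficiently large $\lambda$, although it is an equilibrium of $\mathcal H^{\rm str}$ alone.

\section{Energy cascades from random initial data}\label{sec:random}

The simulations of \cite{BCEI} start from independent complex Gaussian modes whose variances decay exponentially above a cutoff. Openness gives a first conclusion for such data by a standard support argument; the same deduction appears in \cite{NLS}.

\begin{corollary}\label{cor:positive}
In the setting of Proposition~\ref{prop:open}, let the $\alpha_n(0)$ be independent nondegenerate complex Gaussians with $\mathbb E\|\alpha(0)\|_{H^{\nu+1}}^2<\infty$. Then the cascade occurs with positive probability.
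\end{corollary}

\begin{proof}
The open set contains a ball centered at a finitely supported sequence. By Markov's inequality, a sufficiently distant tail of $\alpha(0)$ is smaller than half the radius with positive probability. Independently, the remaining modes lie within half the radius of the center with positive probability.
\end{proof}

We now show that the cascade is typical when $\lambda$ is large. Let $q$ run over the symmetry classes of resonant quadruples, and let the $\xi_q$ be independent. We consider two models, which include the two laws used for the free couplings in the simulations of \cite{BCEI}:
\begin{itemize}
\item \underline{\em Static couplings:} the $\xi_q$ are identically distributed, with $\mathbb E|\xi_q|^6<\infty$ and $\mathbb P(\xi_q=0)=0$.
\item \underline{\em Stochastic couplings:} $d\xi_q=-\xi_q\,dt+\sigma\,dW_q$ with $\xi_q(0)\sim\mathcal N(0,1)$, where $\sigma$ is fixed and the $W_q$ are independent Wiener processes.
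\end{itemize}

\begin{proposition}\label{prop:random}
In either model, let $\alpha(0)$ be independent of the couplings. Suppose that $(\alpha_0(0),\dots,\alpha_\ell(0))$ has a density on $\mathbb C^{\ell+1}$ that does not depend on $\lambda$, and that
\[
\mathbb P\big(\|\alpha_{>\ell}(0)\|_{H^{\nu+1}}<\lambda^{-4}\big)\to1\qquad(\lambda\to\infty).
\]
Then the solution satisfies (\ref{eq:cascade}), (\ref{eq:final}) and (\ref{eq:rates}), outside an event whose probability tends to zero as $\lambda\to\infty$.
\end{proposition}

The condition on the tail holds for data supported on $n\le\ell$. It also holds for the ensemble of \cite{BCEI} with cutoff $\ell$ and decay rate at least $5\log\lambda$.

\begin{proof}
Take $\theta=1/2$, which is smaller than $\beta-1$.

\noindent\underline{\em The hypotheses are typical:} There are at most $(M+1)^2$ classes at level $M$. In the static model, the sixth moment gives
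\[
\sum_M(M+1)^2\,\mathbb P\big(|\xi_q|>(M+1)^{1/2}\big)<\infty .
\]
By Borel--Cantelli, (\ref{eq:xi}) holds almost surely for some $K$. The same argument applies to the $C^{1/4}[0,1]$ norms of the Ornstein--Uhlenbeck processes, which have finite moments of all orders by Kolmogorov's continuity theorem.

The coefficient of $\bar\alpha_{\ell-1}\alpha_\ell^2$ in the polynomial (\ref{eq:Gamma}) is $\xi_{\ell+1,\ell-1,\ell,\ell}(0)$, which is almost surely nonzero. Hence $\Gamma\ne0$ and $\alpha_\ell(0)\ne0$ almost surely. Given $\varepsilon>0$, we can thus fix $K$ so that the event $\mathcal G$ on which (\ref{eq:xi}) and (\ref{eq:U}) hold has probability at least $1-\varepsilon$ for all large $\lambda$. In the static model, Proposition~\ref{prop:low} finishes the proof.

\noindent\underline{\em The stochastic term:} It remains to control $\mathcal W_L$. In the truncated system, write $g=\sum_q\xi_qG_q(\alpha)$, a finite sum. Each class contains at most eight quadruples, so Cauchy--Schwarz gives
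\[
\sum_q\|G_q(\alpha)\|^2\le8\|\alpha\|^6 .
\]
The truncated solution is adapted and $C^1$ in time. It\^o's formula for $\|z+g\|^2$, with $(x,y)=\Re\sum\bar x_ny_n$, gives
\[
\mathcal W_L(t)=\int_0^t\Big(\sigma^2\sum_q\|G_q\|^2-2(iv,g)\Big)dt'+2\sigma\sum_q\int_0^t(iv,G_q)\,dW_q .
\]

Let $B$ and $\tau$ be as in the proof of Proposition~\ref{prop:low}. On $\mathcal G$, estimate (\ref{eq:bounded}) gives $\|\alpha\|+\|v\|+\|g\|<R$ on $[0,\tau]$, for a constant $R$ independent of $L$ and $\lambda$. Let $\tau'$ be the minimum of $2K^2/\lambda$ and the first time at which this sum is at least $R$. This is a stopping time, and $\tau\le\tau'$ on $\mathcal G$.

Up to $\tau'$, both the drift and the quadratic variation of $\mathcal W_L$ are $O(1/\lambda)$. Doob's inequality gives
\[
\mathbb P\Big(\sup_{t\le\tau'}\mathcal W_L(t)>1\Big)=O(1/\lambda),
\]
uniformly in $L$. By Fatou's lemma, the probability that this event occurs for all sufficiently large $L$ is also $O(1/\lambda)$. So, with probability at least $1-\varepsilon-O(1/\lambda)$, the event $\mathcal G$ occurs and $\mathcal W_L\le1$ on $[0,\tau]$ for infinitely many $L$. The proof of Proposition~\ref{prop:low} then applies to those $L$, path by path. Since $\varepsilon$ is arbitrary, the result follows.
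\end{proof}

\section{Necessary size of the structured subset}\label{sec:lower}

In a finite-time cascade, high modes acquire their final amplitudes in ever shorter times. Couplings of order one cannot act that quickly. This gives a lower bound that assumes neither independence nor any particular form of the structured couplings.

\begin{proposition}\label{prop:lower}
Fix $\nu>1$, $T_0<\infty$, and a deterministic set $\mathcal S$ of resonant quadruples. Let the couplings on $\mathcal S$ be arbitrary. Let the others be random, with $\mathbb E\sup_{t\le T_0}|C_{nmkj}(t)|$ bounded uniformly in the indices. Suppose that infinitely many modes occur in no quadruple of $\mathcal S$. Then almost surely no solution of (\ref{eq:res}) with bounded $N$ has a cascade (\ref{eq:cascade}) at a time $T\le T_0$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the set of modes that occur in no quadruple of $\mathcal S$. For $n\in\mathcal Z$, put
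\[
Y_n=n^\beta\sum_{n+m=k+j}\ \sup_{t\le T_0}|C_{nmkj}(t)|\,\br m^{-\beta}\br k^{-\beta}\br j^{-\beta}.
\]
Since $\beta>1$, we have $\sum_{k+j=M}\br k^{-\beta}\br j^{-\beta}=O(\br M^{-\beta})$. Hence $\mathbb EY_n$ is bounded. By Fatou's lemma, $Y:=\liminf_{n\in\mathcal Z}Y_n$ is almost surely finite.

Suppose that $Y<\infty$ and that a solution has a cascade. There are $n_0$ and $t_*<T$ such that
\[
|n^\beta\alpha_n(t)-Ap(t)^n|\le|A|/4\qquad(n\ge n_0,\ t_*\le t<T).
\]
As $N$ is bounded, there is $D$ with $|\alpha_n(t)|\le D\br n^{-\beta}$ for all $n$ on this interval. Thus $n^\beta|\dot\alpha_n|\le D^3Y_n$ for $n\in\mathcal Z$. Integrating from $t$ to $T$, for $n\ge n_0$ in $\mathcal Z$, gives
\[
\tfrac34|A|\le|A|\,|p(t)|^n+\tfrac14|A|+D^3Y_n(T-t).
\]
Taking the lower limit along $\mathcal Z$, we get $|A|/2\le D^3Y(T-t)$. Letting $t\to T$ contradicts $A\ne0$.
\end{proof}

A cascade therefore needs at least $M/4-O(1)$ structured couplings that involve a mode $n\le M$. Suppose in addition that every index of a structured coupling is either bounded or at least a fixed fraction of its level, as in (\ref{eq:H}). Then the number of structured couplings up to level $M$ is at least a constant times $M$. Within this class, the fraction $O(M^{-2})$ has the optimal order.

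The case $\mathcal S=\emptyset$ excludes such cascades in fully random Gaussian systems, in agreement with the simulations of \cite{BCEI}.

\section{Discussion}\label{sec:discussion}

We have shown that three structured couplings per level produce a finite-time coherent cascade that is stable under changes of the initial data and needs no cancellation among the random couplings. We close with the limits of the result and the questions they leave.

\medskip
\noindent{\bf Scope:} The structured couplings grow like $n^{\nu+1}$, and we do not know a physical wave equation that produces them. We also need a polynomial bound on the disorder, whereas \cite{BCEI} needs no bound on its invariant manifold. Any growth exponent $\theta$ can be accommodated by taking $\nu$ larger than both $2$ and $2\theta+1$. When the cascade has probability close to one, the amplitude of its power-law tail is small, of order $\lambda^{-2}$.

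\medskip
\noindent{\bf Phase locking:} In these systems the cause of phase locking can be read off from (\ref{eq:d}). A mismatch between neighboring high modes would produce a large velocity, and Proposition~\ref{prop:velocity} keeps the velocity bounded. The two modes that define $p$ thus impose their relative phase on the whole tail.

\medskip
\noindent{\bf Shallower spectra:} The condition $\nu>2$ is exactly what makes the derivative of the profile $n^{-\beta}p^n$ with respect to $p$ square summable at $|p|=1$. For $\nu\le2$, our velocity bound no longer makes $d_n$ summable. Proposition~\ref{prop:lower} still applies for $1<\nu\le2$. Whether a bounded number of structured couplings per level suffices in that range, which contains the $n^{-3/2}$ cascade of \cite{BG,BCEI}, remains open.

\appendix
\section{Uniqueness of solutions}

\begin{lemma}\label{lem:unique}
For the systems of Section~\ref{sec:construction}, two solutions with the same initial data agree on their common interval of existence.
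\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha'$ be the two solutions, and set $w=\alpha-\alpha'$ and $\alpha^s=\alpha'+sw$. On a compact time interval, $\alpha^s$ is bounded in $H^{2\beta}$, uniformly for $s\in[0,1]$. Hence $\dot w$ is bounded in $H^0$, and $\|w\|^2$ is absolutely continuous. By (\ref{eq:I}), almost everywhere,
\[
\frac d{dt}\|w\|^2=\int_0^1I(\alpha^s,w)\,ds .
\]
The definition (\ref{eq:vars}) gives $\|(d_n(w)/h_{n+1})\|\le(1+\lambda)\|w\|^2$. The norm $\|(h_{n+1}d_n(\alpha^s))\|$ is bounded in terms of $\lambda$ and $\|\alpha^s\|_{H^{2\beta}}$. By Cauchy--Schwarz and (\ref{eq:g4}), $|I(\alpha^s,w)|$ is at most a constant times $\|w\|^2$. Gr\"onwall's inequality gives $w=0$.
\end{proof}

\end{document}
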